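\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\hs}{\mathcal H_\sigma}
\newcommand{\bg}{\mathcal B_\gamma}
\newcommand{\tb}{\tilde B_\gamma}
\newcommand{\F}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|_\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of Baldi's theorem]{A short proof of Baldi's theorem on quasi-periodic solutions of $v_{tt}-v_{xx}+v^3=f(v)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baldi's theorem on small solutions with two frequencies of the wave equation $v_{tt}-v_{xx}+v^3=\mathcal O(v^4)$ on the circle. The solutions come from one application of the Implicit Function Theorem. The non-degeneracy of the limit profile, which is the main difficulty, is obtained by testing the linearized equation against a few explicit functions. No elliptic integral identity, Green operator or numerical value is needed.
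\end{abstract}

\maketitle

\section{Introduction}

The subject of this note\footnote{\emph{Keywords:} completely resonant wave equation, quasi-periodic solutions, non-degeneracy. \emph{MSC:} 35L05, 35B15, 37K50.} is the completely resonant problem
\begin{equation}\label{wave}
v_{tt}-v_{xx}=-v^3+f(v),\qquad v(t,x+2\pi)=v(t,x),
\end{equation}
with $f(v)=\sum_{j\ge4}\alpha_jv^j$ a real power series of positive radius of convergence.

The first quasi-periodic solutions of \eqref{wave} are due to Procesi \cite{Pro}. They exist for odd $f$ and consist, to leading order, of two waves moving in opposite directions. Baldi \cite{B} removed the parity assumption and found a second family,
\begin{equation}\label{ansatz}
v(t,x)=\e\,u\big(\e t,\,(1+b\e^2)t+x\big),\qquad u(\ph_1,\ph_2)\approx\beta(\ph_1)+\beta(\ph_2).
\end{equation}
Here $(b,\e)$ runs over an uncountable set accumulating at $(\frac12,0)$, and $\beta$ is a periodic solution of a Duffing equation.

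The proof in \cite{B} starts with a Lyapunov--Schmidt reduction. It then applies the Implicit Function Theorem three times, with an auxiliary parameter and estimates uniform in $(b,\e)$. Most of the work goes into the non-degeneracy of the solution of the bifurcation equation. This requires a Green operator written in Jacobi functions, twelve identities and inequalities for averages, and the location of the elliptic parameter from tables.

We prove the same result, with the same profile, norms, range of analyticity and error bounds; see Theorem \ref{main} at the end of section \ref{sec:bif}. A misprint in the definition of the parameter set in \cite{B} has to be corrected, as explained in section \ref{sec:set}. The proof rests on two observations.

First, the resolvent of the rescaled wave operator converges in operator norm as $(b,\e)\to(\frac12,0)$ along the parameter set (section \ref{sec:fix}). We can therefore use the resolvent itself as the parameter in the Implicit Function Theorem. There is no range equation, and the gaps in the parameter set play no role.

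Second, the linearized bifurcation equation is a pair of Hill equations coupled only through averages against $1,\beta,\beta^2$. Testing with $1$, $\beta^2$ and one further function $g$ shows that these averages vanish, and a Wronskian concludes (Lemmas \ref{ident} and \ref{nondeg}). The only quantitative information needed about $\beta$ is that $\beta^2$ and $\beta^4$ have positive averages.

In section \ref{sec:opp} the same implicit function yields the waves moving in opposite directions.

The ansatz, the profile and the space are those of \cite{B}. Badly approximable frequencies are used as in \cite{BP,Pro}, and a divisor estimate close to ours appears in \cite{BePr}. For Dirichlet conditions, related non-degeneracy results are in \cite{PBC,BeBo,BaBe}. In particular, Baldi and Berti \cite{BaBe} already test with the profile and its cube. They finish with a Green operator and a positivity argument, which in the present problem handles only one of the two signs of the coupling; the function $g$ handles both. That the Hill operator below preserves the span of $1$ and $\beta^2$ is classical in the theory of Lam\'e's equation, and explicit solutions involving a primitive of $\beta^2$ are familiar from the study of cnoidal waves, see e.g.\ \cite{GP}. Fixed point equations with norm-convergent Fourier multipliers were used for lattice waves in \cite{FP,FM}. A different direct fixed point construction, for periodic solutions of the Dirichlet problem, is given in \cite{Fi}.

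\section{The functional setting}\label{sec:set}

Let $\T=\R/2\pi\Z$ and fix $\tau>1$. For $\sigma>0$, let $\hs$ be the Hilbert space of real functions $u=\sum_{j\in\Z^2}\hat u_je^{ij\cdot\ph}$ on $\T^2$ with $u(-\ph)=u(\ph)$ and
\[
\norm u^2=\sum_{j\in\Z^2}|\hat u_j|^2\,(1+|j|^{2\tau})\,e^{2\sigma|j|}<\infty .
\]
Its elements are analytic, and $\norm{uw}\le C\norm u\norm w$ (Appendix A). Consequently
\[
f_\e(u):=\e^{-3}f(\e u)=\sum_{j\ge4}\alpha_j\,\e^{j-3}u^j
\]
is analytic in $(\e,u)$ near each point of $\{0\}\times\hs$, and $f_0=0$. The norm of a Fourier multiplier on $\hs$ is the supremum of the modulus of its symbol. The multiplier is compact if the symbol tends to zero at infinity.

Brackets $\av{\cdot}$ denote mean values. Each $u\in\hs$ has an orthogonal decomposition
\begin{equation}\label{dec}
u=\hat u_{0,0}+r(\ph_1)+s(\ph_2)+p(\ph_1,\ph_2),
\end{equation}
where $\av r=\av s=0$ and $p$ collects the modes $j=(m,n)$ with $mn\neq0$. We put $\Pi u=u-p$ and $Z=\Pi\hs$. The functions $u$ and $\Pi u$ have the same average in $\ph_1$, and the same average in $\ph_2$.

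The function \eqref{ansatz} solves \eqref{wave} provided that
\begin{equation}\label{eq}
A_{b,\e}\,u=u^3-f_\e(u),
\end{equation}
where $A_{b,\e}$ is the multiplier with symbol
\begin{equation}\label{symb}
\begin{gathered}
A(m,n)=\frac{(\e m+(1+b\e^2)n)^2-n^2}{\e^2}=\frac{(m+\eta n)(\rho m+n)}{\rho},\\
\rho:=\frac{\e}{2+b\e^2},\qquad\eta:=b\e .
\end{gathered}
\end{equation}
In the notation of \cite{B}, $M_{b,\e}=-\e A_{b,\e}$ and $D_{b,\e}(m,n)=\e A(m,n)$.

Fix $\gamma\in(0,\frac14)$ and let
\[
\tb=\big\{y\in\R:\ |m+ny|>\gamma/|n|\ \text{ for all } m,n\in\Z\setminus\{0\}\big\}.
\]
For $\delta_0,\e_0>0$ the parameter set is
\[
\bg=\Big\{(b,\e):\ |b-\tfrac12|<\delta_0,\ \ 0<\e<\e_0,\ \ \rho,\eta\in\tb,\ \ \frac{1+b\e^2}{\e}\notin\Q\Big\}.
\]
However small $\delta_0$ and $\e_0$ are, $\e$ takes uncountably many values on $\bg$ (Appendix B).

\begin{remark}
The arXiv text of \cite{B} prints $b\e^2\in\tb$ where we have $b\e\in\tb$. This is a misprint: the factorization of $D_{b,\e}$ in that paper, and the inverse change of parameters in its Appendix C, both involve $b\e$. Moreover, the bound $|D_{b,\e}(m,n)|>\gamma$ for $mn\ne0$, on which \cite{B} relies, is false on the set as printed (Appendix B). We too use the conditions $\rho,\eta\in\tb$ only through this bound. Our proof thus covers every parameter to which the argument of \cite{B} applies.
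\end{remark}

\section{Reduction to a fixed point equation}\label{sec:fix}

Let $\Delta=\partial_{\ph_1}^2+\partial_{\ph_2}^2$. The operator $K_0=(1-\Delta)^{-1}\Pi$ is compact on $\hs$.

\begin{lemma}\label{res}
Let $0<b<1$, $0<\e\le\gamma/2$ and $\rho,\eta\in\tb$. Then $K_{b,\e}=(1+A_{b,\e})^{-1}$ is a bounded operator on $\hs$, and
\[
\|(I-\Pi)K_{b,\e}\|\le\frac{2\e}{\gamma},\qquad
\|K_{b,\e}-K_0\|\le2\,|b-\tfrac12|+\frac{2\e}{\gamma}.
\]
\end{lemma}

\begin{proof}
We have $0<\rho,\eta<\frac12$. If $0<|m|\le|n|$, then $|\rho m+n|\ge|n|/2$ and $|m+\eta n|>\gamma/|n|$. The case $0<|n|\le|m|$ is symmetric. Hence
\begin{equation}\label{div}
|(m+\eta n)(\rho m+n)|>\gamma/2\qquad(mn\neq0).
\end{equation}
Since $\rho<\e/2$, for $mn\ne0$ this gives $|A(m,n)|>\gamma/\e\ge2$, and so $|1+A(m,n)|^{-1}\le2\e/\gamma$. The symbol of $K_0$ vanishes on these modes.

On the axes, $A(m,0)=m^2$ and $A(0,n)=\lambda n^2$ with $\lambda=2b+b^2\e^2>0$. It remains to note that
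\[
\Big|\frac1{1+\lambda n^2}-\frac1{1+n^2}\Big|\le|\lambda-1|\le2\,|b-\tfrac12|+\e^2.\qedhere
\]
\end{proof}

For an arbitrary bounded operator $K$ on $\hs$, set
\[
\F(u,K,\e)=u-K\big[u+u^3-f_\e(u)\big].
\]
This map is analytic in all three variables near each point with $\e=0$. Under the assumptions of Lemma \ref{res}, equation \eqref{eq} is equivalent to $\F(u,K_{b,\e},\e)=0$.

\section{The bifurcation equation}\label{sec:bif}

The limit equation $\F(u,K_0,0)=0$ reads
\begin{equation}\label{bif}
u\in Z,\qquad\Delta u+\Pi(u^3)=0 .
\end{equation}
We call \emph{profile} any non-zero, even, $2\pi$-periodic solution of
\begin{equation}\label{prof}
\beta''+\beta^3+3\av{\beta^2}\beta=0 .
\end{equation}
A profile is real analytic and periodic, so it extends holomorphically to a strip $|\operatorname{Im}\xi|<\bar\sigma$. We take $\bar\sigma>0$ maximal and fix $\sigma\in(0,\bar\sigma)$. Then
\[
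z_0(\ph):=\beta(\ph_1)+\beta(\ph_2)\in\hs .
\]
Everything below holds for every profile. It holds in particular for the Jacobi cosine $\beta_0$ of \cite{B}, with the number $\bar\sigma$ given there.

\begin{lemma}\label{exist}
A profile exists. For every profile, $\av\beta=\av{\beta^3}=0$ and $z_0$ solves \eqref{bif}.
\end{lemma}

\begin{proof}
For $\kappa\ge0$, the non-zero solutions of $y''+y^3+\kappa y=0$ travel along the closed curves $2y'^2+y^4+2\kappa y^2=\text{const}$, which are symmetric about the origin. They are therefore periodic, and a shift by half the minimal period changes their sign. This gives $\av\beta=\av{\beta^3}=0$. It follows that $\Pi\big(\beta^2(\ph_1)\beta(\ph_2)\big)=\av{\beta^2}\beta(\ph_2)$, and likewise with the variables exchanged. Expanding $z_0^3$, we see that \eqref{prof} implies \eqref{bif}.

For existence, let $y_\kappa$ be the solution with $y_\kappa(0)=1$ and $y_\kappa'(0)=0$. It is even, and $|y_\kappa|\le1$. Its period
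\[
T_\kappa=4\sqrt2\int_0^1\frac{dy}{\sqrt{(1-y^2)(1+y^2+2\kappa)}}
\]
is continuous in $\kappa$, hence so is the mean $\av{y_\kappa^2}\in(0,1]$ over a period. By the Intermediate Value Theorem, $\kappa=3\av{y_\kappa^2}$ for some $\kappa\in(0,3]$. With $\Omega=T_\kappa/2\pi$, the function $\beta(\xi)=\Omega\,y_\kappa(\Omega\xi)$ is a profile.
\end{proof}

We now prepare the proof of non-degeneracy. Put
\[
\mu=\av{\beta^2}>0,\qquad\nu=\av{\beta^4}>0,\qquad Lh=h''+3(\beta^2+\mu)h .
\]
The operator $L$ is symmetric on smooth $2\pi$-periodic functions. Equation \eqref{prof} and its derivative give
\[
L\beta=2\beta^3,\qquad L\beta'=0 .
\]
The energy $E=2\beta'^2+\beta^4+6\mu\beta^2$ is constant. Multiplying \eqref{prof} by $\beta$ and averaging, we get $\av{\beta'^2}=\nu+3\mu^2$, whence
\[
E=3\nu+12\mu^2 .
\]
Finally, define the $2\pi$-periodic functions
\[
W(\xi)=\int_0^\xi(\beta^2-\mu),\qquad g=\beta^3+7\mu\beta-W\beta' .
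\]

\begin{lemma}\label{ident}
We have
\[
L(\beta^2)=E-9\mu\beta^2,\qquad Lg=6(\nu+3\mu^2)\,\beta,\qquad2\av{\beta g}=3\nu+13\mu^2 .
\]
\end{lemma}

\begin{proof}
Substituting $\beta''=-\beta^3-3\mu\beta$, we find
\begin{align*}
L(\beta^2)&=2\beta'^2+\beta^4-3\mu\beta^2=E-9\mu\beta^2,\\
L(\beta^3)&=6\beta\beta'^2-6\mu\beta^3,\\
L(W\beta')&=W''\beta'+2W'\beta''=2\beta\beta'^2-2\beta^5-4\mu\beta^3+6\mu^2\beta .
\end{align*}
Together with $L\beta=2\beta^3$, the last two lines give
\[
Lg=4\beta\beta'^2+2\beta^5+12\mu\beta^3-6\mu^2\beta=(2E-6\mu^2)\beta=6(\nu+3\mu^2)\beta .
\]
By parts, $-2\av{W\beta\beta'}=\av{W'\beta^2}=\nu-\mu^2$. Thus $2\av{\beta g}=2\nu+14\mu^2+\nu-\mu^2$.
\end{proof}

\begin{lemma}\label{nondeg}
The derivative $\partial_u\F(z_0,K_0,0)$ is an isomorphism of $\hs$.
\end{lemma}

\begin{proof}
The derivative is $w\mapsto w-K_0[(1+3z_0^2)w]$, a compact perturbation of the identity. By the Fredholm alternative it suffices to prove injectivity.

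An element $w$ of the kernel lies in $Z$ and satisfies $\Delta w+3\Pi(z_0^2w)=0$. Write $w=h(\ph_1)+k(\ph_2)$ with $h,k$ even and $\av h=\av k$. Set $h_j=\av{\beta^jh}$ and $k_j=\av{\beta^jk}$, so that $h_0=k_0$. Averaging the equation in $\ph_2$, and then in $\ph_1$ instead, we obtain
\begin{equation}\label{lin}
Lh=-3k_0\beta^2-6k_1\beta-3k_2,\qquad Lk=-3h_0\beta^2-6h_1\beta-3h_2 .
\end{equation}
To test one of these equations with a function means to multiply by it, average, and use the symmetry of $L$.

\emph{Test with $1$ and $\beta^2$.} Since $L1=3\beta^2+3\mu$ and $\av\beta=\av{\beta^3}=0$, we get
\[
h_2+k_2=-2\mu h_0,\qquad(E+3\nu)h_0=9\mu h_2-3\mu k_2=9\mu k_2-3\mu h_2 .
\]
Hence $h_2=k_2=-\mu h_0$, and then $(E+3\nu+6\mu^2)h_0=0$. So $h_0=k_0=h_2=k_2=0$.

\emph{Test with $g$.} The system is now $Lh=-6k_1\beta$, $Lk=-6h_1\beta$. By Lemma \ref{ident},
\[
h_1=-q\,k_1,\qquad k_1=-q\,h_1,\qquad q=\frac{3\nu+13\mu^2}{2\nu+6\mu^2}>1 .
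\]
So $h_1=k_1=0$, and $Lh=Lk=0$.

\emph{The Wronskian.} Since $Lh=L\beta'=0$, the function $\beta'h'-\beta''h$ is constant. It equals its mean, which is
\[
-2\av{\beta''h}=2\av{\beta^3h}+6\mu h_1=\av{h\,L\beta}=\av{\beta\,Lh}=0 .
\]
At $\xi=0$ we have $\beta'(0)=0$. Thus $\beta(0)\ne0$, because $\beta\not\equiv0$, and $\beta''(0)\neq0$ by \eqref{prof}. The vanishing of the Wronskian now gives $h(0)=0$. As $h$ is even, also $h'(0)=0$, and therefore $h\equiv0$. The same argument gives $k\equiv0$.
\end{proof}

By Lemmas \ref{exist} and \ref{nondeg} and the Implicit Function Theorem, there is an analytic map $U(K,\e)\in\hs$, defined for $\|K-K_0\|+|\e|$ small, such that
\begin{equation}\label{ift}
\F\big(U(K,\e),K,\e\big)=0,\qquad\norm{U(K,\e)-z_0}\le C\big(\|K-K_0\|+|\e|\big).
\end{equation}
For $\delta_0,\e_0$ small and $(b,\e)\in\bg$, Lemma \ref{res} allows us to take
\[
u=u_{(b,\e)}:=U(K_{b,\e},\e).
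\]
This function solves \eqref{eq}, and $\norm{u-z_0}\le C(|b-\frac12|+\e)$. The same bound holds for each component of $u-z_0$ in the orthogonal decomposition \eqref{dec}. For the last component, Lemma \ref{res} gives more:
\[
\norm p=\big\|(I-\Pi)K_{b,\e}[u+u^3-f_\e(u)]\big\|_\sigma\le C\e .
\]

After decreasing $\delta_0$ and $\e_0$, both $r$ and $s$ are non-zero. The frequencies $\e$ and $1+b\e^2$ are rationally independent, so the function $v$ in \eqref{ansatz} is quasi-periodic and not periodic in time. The countable set of frequencies of $v(\cdot,0)$ contains a non-zero integer multiple of $\e$. Hence a given $v$ can arise from only countably many values of $\e$, whereas uncountably many values occur in $\bg$. This establishes the following result, which is Theorem 1 of \cite{B}.

\begin{theorem}\label{main}
Let $\beta$ be a profile, $\sigma\in(0,\bar\sigma)$ and $\gamma\in(0,\frac14)$. There are $\delta_0,\e_0,C>0$ with the following property. The set $\bg$ is uncountable, and for each $(b,\e)\in\bg$ equation \eqref{eq} has a solution $u_{(b,\e)}\in\hs$ whose components \eqref{dec} obey
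\[
|\hat u_{0,0}|+\norm{r-\beta}+\norm{s-\beta}\le C\big(|b-\tfrac12|+\e\big),\qquad\norm p\le C\e .
\]
In particular, \eqref{wave} has uncountably many small analytic quasi-periodic solutions with two frequencies, given by
\begin{align*}
v(t,x)&=\e\,u_{(b,\e)}\big(\e t,(1+b\e^2)t+x\big)\\
&=\e\Big[\beta(\e t)+\beta\big((1+b\e^2)t+x\big)+\mathcal O\big(|b-\tfrac12|+\e\big)\Big].
\end{align*}
\end{theorem}

\section{Waves traveling in opposite directions}\label{sec:opp}

Let $a$ be close to $1$, put $\theta=\sqrt{2\e}$, and consider
\begin{equation}\label{ansatz2}
v(t,x)=\theta\,u\big((1+\e)t+x,\,(1+a\e)t-x\big).
\end{equation}
Problem \eqref{wave} becomes $Au=u^3-f_\theta(u)$, where now
\[
A(m,n)=\frac{(2+\e)(2+a\e)}{2\e}\,(m+\eta n)(\rho m+n),\qquad\rho=\frac{\e}{2+a\e},\quad\eta=\frac{a\e}{2+\e}.
\]
If $\rho,\eta\in\tb$ and $\e$ is small, \eqref{div} gives $|A(m,n)|>\gamma/\e$ for $mn\ne0$. On the axes the symbol equals $(1+\frac\e2)m^2$ and $a(1+\frac{a\e}2)n^2$. As in Lemma \ref{res}, $K=(1+A)^{-1}$ then satisfies
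\[
\|K-K_0\|\le C(|a-1|+\e),\qquad\|(I-\Pi)K\|\le C\e .
\]
We take $u=U(K,\theta)$, with $U$ as in \eqref{ift}. If $\alpha_4=0$, then $\partial_\theta U(K_0,0)=0$, so $U(K,\theta)-z_0=\mathcal O(\|K-K_0\|+\theta^2)$. Arguing as for Theorem \ref{main}, with $1+\e$ in place of the frequency $\e$, we obtain the following.

\begin{theorem}\label{second}
Let $\beta,\sigma,\gamma$ be as in Theorem \ref{main}. Suppose that $|a-1|$ and $\e>0$ are small, that $\rho,\eta\in\tb$, and that $\frac{1+\e}{1+a\e}\notin\Q$. Then \eqref{wave} has a quasi-periodic solution \eqref{ansatz2} with $u\in\hs$ and
\[
\norm{u-z_0}\le C\big(|a-1|+\sqrt\e\,\big),\qquad\norm p\le C\e .
\]
If $f(v)=\mathcal O(v^5)$, the term $\sqrt\e$ can be replaced by $\e$. These solutions are uncountably many.
\end{theorem}

\begin{remark}
This is Theorem 2 of \cite{B}, with two corrections. The amplitude that goes with the profile $\beta$ is $\sqrt{2\e}$ rather than $\sqrt\e$. Also, the term $\sqrt\e$ in the error cannot be avoided in general: for $f(v)=v^4$, averaging the equation gives $\av{u^3}=\theta\av{u^4}$, while $\av{z_0^3}=0$.
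\end{remark}

\section{Appendix A. The algebra property}

The weight $\omega_j=(1+|j|^{2\tau})^{1/2}$ satisfies $\omega_{j+l}\le C(\omega_j+\omega_l)$. Put $X_j=|\hat u_j|e^{\sigma|j|}$ and $Y_j=|\hat w_j|e^{\sigma|j|}$. By Young's and Cauchy--Schwarz inequalities,
\[
\norm{uw}\le C\big(\|\omega X\|_{\ell^2}\|Y\|_{\ell^1}+\|X\|_{\ell^1}\|\omega Y\|_{\ell^2}\big)
\le2C\,\|1/\omega\|_{\ell^2}\norm u\norm w .
\]
Here $1/\omega\in\ell^2(\Z^2)$ because $\tau>1$.

\section{Appendix B. The parameter sets}

For an integer $N\ge1$, let $S_N\subset(\frac1{N+1},\frac1N)$ be the uncountable set of continued fractions $y=[0;N,a_2,a_3,\dots]$ with all $a_i\in\{1,2\}$. We use two classical facts \cite{Kh}. A fraction within $1/(2q^2)$ of $y$, where $q$ is its denominator, is a convergent $p_i/q_i$; and $|y-p_i/q_i|>1/((a_{i+1}+2)q_i^2)$. A non-zero convergent has $i\ge1$, so that $a_{i+1}+2\le4$. Since $\gamma<\frac14$, it follows that $S_N\subset\tb$.

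Fix a transcendental $\rho\in S_N$. All but countably many $\eta\in S_N$ are algebraically independent of $\rho$. For these, the parameters of Theorem \ref{main} are
\[
\e=\frac{2\rho}{1-\rho\eta},\qquad b=\frac{\eta(1-\rho\eta)}{2\rho},\qquad\frac{1+b\e^2}{\e}=\frac{1+\rho\eta}{2\rho}\notin\Q,
\]
and those of Theorem \ref{second} are
\[
\e=\frac{2\rho(1+\eta)}{1-\rho\eta},\qquad a=\frac{\eta(1+\rho)}{\rho(1+\eta)},\qquad\frac{1+\e}{1+a\e}=\frac{1+2\rho+\rho\eta}{1+2\eta+\rho\eta}\notin\Q .
\]
In both cases $\e$ is strictly increasing in $\eta$, so it takes uncountably many values. As $N\to\infty$, we have $\e\to0$, $b\to\frac12$ and $a\to1$, uniformly in $\rho,\eta\in S_N$.

\begin{remark}
We check that the printed condition $b\e^2\in\tb$ does not control the divisors; this is not used in the proofs. Take algebraically independent $\vartheta,\vartheta'\in S_1$, and put
\[
\rho=\frac1{N+\vartheta},\qquad\zeta=\frac1{l+\vartheta'},\qquad\e=\rho(2+\zeta),\qquad b=\frac{\zeta}{\e^2},
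\]
with $N,l$ positive integers. Then $\e/(2+b\e^2)=\rho$ and $b\e^2=\zeta$ belong to $\tb$, and $(1+b\e^2)/\e\notin\Q$. Since $1/(b\e)=(2l+2\vartheta'+1)/(N+\vartheta)$, for large $N$ we can choose $l$ so that $|1/(b\e)-N|\le1/N$. Then $(b,\e)\to(\frac12,0)$ as $N\to\infty$, and
\[
D_{b,\e}(-1,N)=(2+\zeta)(b\e N-1)(N-\rho)=\mathcal O(1/N).
\]
\end{remark}

\end{document}
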